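# Local goodness-of-fit rates for Hölder densities: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chhor and Carpentier state that the local minimax radius for testing a Hölder density on $\mathbb R^d$ in $L_t$, $1\le t\le2$, is of the order of a sum of bulk, tail and remainder terms. We give a short proof of the whole theorem for $t=1$. For every $t$, the same argument gives the upper bound and the bulk and remainder lower bounds. The one remaining assertion, the tail lower bound for $t>1$, is false as stated, and we give a counterexample. We then prove that bound for tails without small holes, and we determine the correct radius for every null density and every $t\in[1,2]$.

## 1. Introduction

### The problem

Fix $\alpha>0$, $d\ge1$, $t\in[1,2]$, $\eta\in(0,1)$, $c_\star\in(0,1/2)$ and $\delta>0$. Put $m=\lceil\alpha\rceil-1$. Let $H(\alpha,L)$ be the class of $m$ times differentiable functions $p$ on $\mathbb R^d$ such that $p(y)$ differs from the degree-$m$ Taylor polynomial of $p$ at $x$ by at most $L|x-y|^\alpha$. Let $\mathcal P(L,c)$ be the set of probability densities in $H(\alpha,L)$ satisfying
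$$|p(x)-p(y)|\le c\,p(x)+L|x-y|^\alpha\qquad\text{for all }x,y.\tag{$\star$}$$

The null density is $q\in\mathcal P(L,c_\star)$, and the alternatives lie in $\mathcal P_1=\mathcal P((1+\delta)L,(1+\delta)c_\star)$. We observe $n$ independent draws from $p$. The radius $\rho^*$ is the infimum of the $\rho$ for which some test of
$$p=q\qquad\text{against}\qquad p\in\mathcal P_1,\ \|p-q\|_t\ge\rho$$
has type I error plus maximal type II error at most $\eta$.

### Previous results

Ingster found the rate $n^{-2\alpha/(4\alpha+d)}$ for a uniform null; see [4]. Valiant and Valiant [6] introduced local rates for multinomials. Balakrishnan and Wasserman [1] gave nearly matching local bounds for densities when $\alpha\le1$ and $t=1$.

The strongest statement we know is that of Chhor and Carpentier [2]. Fix constants $c_{\rm aux},c_B\in(0,1]$ and put
$$\tilde L=\frac{L^d}{n^{2\alpha}},\qquad r=\frac{2\alpha t}{(4-t)\alpha+d},\qquad M(u)=\int_{q<u}q,\qquad S(u)=\int_{q<u}q^2,$$
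$$u_{\rm aux}=\sup\Big\{u>0:\ S(u)\le c_{\rm aux}\big(\tilde L\,M(u)^d\big)^{\frac1{\alpha+d}}\Big\},\qquad I=\int_{q\ge u_{\rm aux}}q^r,$$
$$u_B=u_{\rm aux}\vee\Big[c_B(\tilde L/I^\alpha)^{\frac1{4\alpha+d}}\Big]^{\frac{(4-t)\alpha+d}{(2-t)\alpha+d}},\qquad M_B=M(u_B).$$
The cut-offs may be infinite. The *tail* is the set $\{q<u_B\}$. Define
$$\rho_{\rm bulk}=\big(\tilde L\,I^{2\alpha/r}\big)^{\frac1{4\alpha+d}},\quad \rho_{\rm tail}=\big(\tilde L^{t-1}M_B^{(2-t)\alpha+d}\big)^{\frac1{t(\alpha+d)}},\quad \rho_{\rm rem}=\Big(\frac{L^{d(t-1)}}{n^{\alpha t+d}}\Big)^{\frac1{t(\alpha+d)}}.$$
Theorem 1 of [2] asserts that, for $n\ge\bar n$,
$$\rho^*\asymp\rho_{\rm bulk}+\rho_{\rm tail}+\rho_{\rm rem},\tag{CC}$$
where $\bar n$ and the implied constants do not depend on $q$. We know of no other proof of this statement and no earlier correction.

Throughout, constants depend only on the fixed parameters $\alpha,d,t,\eta,c_\star,\delta,c_{\rm aux},c_B$. They never depend on $n$, $L$ or $q$.

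### What is new

Statement (CC) cannot be proved in its literal generality, because it is false for $t>1$. We prove the following.

**Theorem 1.** *Let $n\ge2$ and $L>0$.*

**(a)** *For every $t\in[1,2]$ and $q\in\mathcal P(L,c_\star)$,*
$$\rho_{\rm bulk}+\rho_{\rm rem}\lesssim\rho^*\lesssim\rho_{\rm bulk}+\rho_{\rm tail}+\rho_{\rm rem}.$$

**(b)** *For $t=1$, (CC) holds for every $q\in\mathcal P(L,c_\star)$.*

**(c)** *For every $t\in(1,2]$ there is $q\in\mathcal P(L,c_\star)$ with*
$$\rho^*\lesssim n^{-\frac{(2-t)\alpha+d}{t(\alpha+d)}}\rho_{\rm tail}.$$

**(d)** *Let $h=(n^2LM_B)^{-1/(\alpha+d)}$, the tail bandwidth of [2]. Suppose that, for some $\kappa\in(0,1]$,*
$$\int_{q<u_B}\ \inf_{|y-x|\le\kappa h}q(y)\,dx\ \ge\ \kappa M_B.\tag{H}$$
*Then (CC) holds for every $t\in[1,2]$, with constants depending also on $\kappa$.*

The next theorem replaces (CC) with no extra hypothesis. The map $p\mapsto\lambda^dp(\lambda\,\cdot)$ multiplies $L$ by $\lambda^{\alpha+d}$, the cut-offs by $\lambda^d$, and each of the four radii by $\lambda^{d-d/t}$. It preserves (H). **We therefore take $L=1$ from now on.** Put
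$$\beta=d/\alpha,\qquad\gamma=2-t+\beta,\qquad R(u)=n^{-2}u^{-\gamma},\qquad W(u)=\int\min\{q^t,\,u^{t-r}q^r\}.$$

For a cube $Q$ of side $\ell$, write $s_Q=\ell^\alpha$, so that $|Q|=s_Q^\beta$. A *packing at level $u$* is a finite family of disjoint dyadic cubes, each meeting $\{q<u\}$ and having $s_Q\le u$. We identify it with the function $\sigma=\sum s_Q1_Q$. Random packings take finitely many values. Let
$$\Gamma(u)=\sup\Big\{\mathbb E\|\sigma\|_t^t:\ \sigma\text{ a random packing at level }u,\ \int(\mathbb E\sigma-q)_+\le\frac1n\Big\}.$$
This measures how much can be hidden under the tail of $q$ by placing bumps at random.

**Theorem 2.** *For every $n\ge2$, $t\in[1,2]$ and $q\in\mathcal P(1,c_\star)$,*
$$(\rho^*)^t\asymp\inf_{u>0}\,\{R(u)+W(u)+\Gamma(u)\}.$$

### Method and credit

The argument in [2] uses three tests, separate constructions according to whether the bulk or the tail dominates, Poissonization, and more than forty lemmas. Three changes shorten it.

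1. We prove all bounds at an arbitrary level $u$. The cut-offs enter only in a final calculation.
2. We freeze the bandwidth below level $u$, so one statistic and one variance bound cover all of $\mathbb R^d$.
3. We cap the perturbation at $q$, so one random-sign prior gives the bulk term and, for $t=1$, the tail term.

Sections 2–5 prove (a) and (b). Section 6 gives the counterexample. Sections 7 and 8 prove (d) and Theorem 2.

The random-sign method is Ingster's. Reweighted quadratic statistics, tail counts and capped perturbations go back to [6]. Adaptive dyadic partitions and truncated weights appear in [1], and our stopping rule is Whitney's. The bandwidth exponent, the sample splitting, and the idea of a sparse prior controlled by collisions are taken from [2]. Our flat functions are a variant of those in [5].

## 2. Cubes and bumps

Put $A=2+\delta$. By $(\star)$, every $p\in\mathcal P_1$, including $q$, satisfies
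$$p(x)\le A\big(p(y)+|x-y|^\alpha\big).\tag{1}$$
In particular,
$$p(y)\ge\frac{p(x)}{2A}\quad\text{whenever}\quad|x-y|^\alpha\le\frac{p(x)}{2A}.\tag{2}$$
Integrating (2) shows that $p$ is bounded. Call $g\ge0$ *tame* if it is bounded, continuous, and satisfies (1) with some constant in place of $A$.

Cubes are half-open, and $3Q$ is the concentric triple of $Q$. For tame $g$, let $\mathcal W(g)$ be the family of maximal dyadic cubes with $s_Q\le\inf_{3Q}g$.

**Lemma 3.** *The cubes of $\mathcal W(g)$ partition $\{g>0\}$, and $s_Q\le g\lesssim s_Q$ on $3Q$. The cubes $3Q$ have bounded overlap.*

*Proof.* If $g(x)>0$, small cubes containing $x$ satisfy the defining inequality and large ones do not. This gives the partition. The parent $Q'$ of a maximal cube $Q$ fails the inequality, so $g(y)<2^\alpha s_Q$ for some $y\in3Q'$. By (1), $g\lesssim s_Q$ on $3Q'\supset3Q$. Finally, $x\in3Q$ forces $s_Q\asymp g(x)$, which leaves boundedly many choices of $Q$. ∎

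Given $u>0$, put $\theta=r/t=2/(2+\gamma)\in(0,1)$ and
$$a=u^{1-\theta}(q\vee u)^\theta,\qquad b=a\wedge q.$$
On $\{q<u\}$ we have $a=u$ and $b=q$. Elsewhere $a=b$. Moreover,
$$u\le a\le q\vee u,\qquad a^{2+\gamma}=u^\gamma(q\vee u)^2,\qquad b^{2+\gamma}\le u^\gamma q^2,\qquad\int b^t=W(u).\tag{3}$$
Inequality (1) survives composition with any nondecreasing 1-Lipschitz function $\omega\ge0$ satisfying $\omega(As)\le A\omega(s)$. Hence $a$, $b$ and $p\wedge u$ are tame, uniformly in $u$.

We also put $u_0=n^{-1/(1+\beta)}$, so that
$$\rho_{\rm rem}^t=R(u_0)=u_0^{t+\beta}=u_0^{t-1}/n.$$

Let $\varphi(x)=\prod_i(4x_i(1-x_i))_+^{m+2}$. For $Q=z+\ell[0,1)^d$, let $\varphi_Q(x)=s_Q\,\varphi((x-z)/\ell)$. Then
$$0\le\varphi_Q\le s_Q1_Q,\qquad\|\varphi_Q\|_t^t\asymp s_Q^t|Q|,\qquad\varphi_{3Q}\gtrsim s_Q\ \text{ on }Q.$$
Call an integrable $g\ge0$ *flat* if, for a constant $C$,
$$g\in H(\alpha,C)\qquad\text{and}\qquad|g(x)-g(y)|\le\tfrac13c_\star\,g(x)+C|x-y|^\alpha.$$
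Convex combinations of flat functions are flat, and so is the sum of two.

**Lemma 4.** *(i) If a family of cubes has bounded overlap and $\sum s_Q|Q|<\infty$, then $\sum\varphi_Q$ is flat.*

*(ii) Let $g_+,g_-$ be flat, with $g_-\le C_0q+g_+/2$ for a constant $C_0$. For all $\varepsilon>0$ below a constant, $\tilde p=q+\varepsilon(g_+-g_-)$ is nonnegative and $\tilde p/\int\tilde p\in\mathcal P_1$.*

*Proof.* (i) The function $\varphi$ is $C^{m+1}$ with compact support, so it lies in $H(\alpha,C)$. Also $\varphi=\zeta^k$, where $k=m+2>\alpha$ and $\zeta$ is Lipschitz with values in $[0,1]$. The inequality $|v^k-w^k|\le\frac13c_\star v^k+C|v-w|^k$ for $v,w\ge0$ now shows that $\varphi$ is flat. By scaling, all $\varphi_Q$ are flat with the same constant.

For given $x,y$, only the boundedly many cubes containing $x$ or $y$ contribute to either defining inequality. An infinite sum may be differentiated termwise up to order $m$, because the overlap is bounded and the sides tend to zero.

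(ii) We have $\tilde p\ge(1-C_0\varepsilon)q+\varepsilon g_+/2$ and $\tilde p\in H(\alpha,1+C\varepsilon)$. Since $(g_++g_-)/3\le C_0q+g_+/2$,
$$|\tilde p(x)-\tilde p(y)|\le c_\star\frac{1+C_0\varepsilon}{1-C_0\varepsilon}\,\tilde p(x)+(1+C\varepsilon)|x-y|^\alpha.$$
Divide by $\int\tilde p\ge1-C_0\varepsilon$ and take $\varepsilon$ small. ∎

## 3. One test

When $u$ is fixed, we write $R,W,\Gamma$ for their values at $u$. For Theorem 1, the function $f$ below will simply be $u^{t-1}1_{\{q<u\}}$.

**Proposition 5.** *Let $u>0$ and $B\ge R+W$. Suppose that a measurable $f$ satisfies $0\le f\le nB$, $\int fq\le B$, and*
$$\int_{q<u}(p\wedge u)^t\lesssim\int fp+B\qquad\text{for all }p\in\mathcal P_1.\tag{4}$$
*Then $(\rho^*)^t\lesssim B$.*

*Proof.* The cubes of $\mathcal W(a)$ partition $\mathbb R^d$. On each of them take an orthonormal basis $(e_{Q,j})_j$ of the polynomials of degree at most $m$, rescaled from the unit cube and extended by zero. Then $|e_{Q,j}|\lesssim|Q|^{-1/2}$. Let $\Pi$ be the orthogonal projection onto these piecewise polynomials. Define the bounded map
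$$\Phi(x)=\big(s_Q^{t/2-1}e_{Q,j}(x)\big)_{Q,j}\in\ell^2.$$
Let $Y,Y'$ be the averages of $\Phi(X_i)-\int\Phi q$ over two disjoint sets of $k=\lfloor n/2\rfloor$ observations. The statistic is
$$T=\langle Y,Y'\rangle+\frac1n\sum_{i=1}^nf(X_i).$$

*Mean.* Fix $p\in\mathcal P_1$. Put $\Delta=p-q$, $\mu=\mathbb EY$ and $E=\mathbb ET=|\mu|^2+\int fp$. We have
$$|\mu|^2=\sum_Qs_Q^{t-2}\int_Q(\Pi\Delta)^2\ge\int a^{t-2}(\Pi\Delta)^2.$$
On each cube, $\Pi$ fixes Taylor polynomials and is bounded in sup norm by a constant. Hence $|\Delta-\Pi\Delta|\le Ca$, with $C\ge1$. At each point, either $|\Delta|\le2Ca$ or $a\le|\Delta|\le2|\Pi\Delta|$. In both cases,
$$|\Delta|^t+a^{t-2}\Delta^2\lesssim a^{t-2}(\Pi\Delta)^2+(|\Delta|\wedge a)^t.$$
Also $(|\Delta|\wedge a)^t\le b^t+(p\wedge u)^t1_{\{q<u\}}$. Integrating and using (4) gives
$$\|\Delta\|_t^t+\int a^{t-2}\Delta^2\lesssim E+B.\tag{5}$$

*Variance.* Let $\Sigma$ be the covariance operator of $\Phi(X_1)$, and put $V=\|\Sigma\|_{\rm HS}^2/k^2$. By independence,
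$$\operatorname{Var}\langle Y,Y'\rangle=\tfrac2k\langle\mu,\Sigma\mu\rangle+V\le2E\sqrt V+V.$$
Since $0\preceq\Sigma\preceq\mathbb E[\Phi(X_1)\otimes\Phi(X_1)]$,
$$\|\Sigma\|_{\rm HS}^2\le\mathbb E\langle\Phi(X_1),\Phi(X_2)\rangle^2\lesssim\sum_Q\frac{s_Q^{2t-4}}{|Q|^2}\Big(\int_Qp\Big)^2\lesssim\int a^{t-2-\gamma}p^2.$$
The last step uses Cauchy–Schwarz and $|Q|=s_Q^\beta$. Now (3), the bound $p^2\le2q^2+2\Delta^2$, and (5) give
$$V\lesssim R\int\frac{a^tp^2}{(q\vee u)^2}\le2R\int\big(b^t+a^{t-2}\Delta^2\big)\lesssim B(E+B).$$
The linear part of $T$ has variance at most $\frac1n\int f^2p\le BE$. Altogether,
$$\operatorname{Var}T\lesssim B^{1/2}(E+B)^{3/2}.$$

*Decision.* Reject when $T>KB$, where $K\ge2$. Under the null, $E\le B$, so Chebyshev's inequality bounds the error by $CK^{-2}$. If $\|\Delta\|_t^t\ge C'KB$ with $C'$ a large constant, then (5) gives $E\ge2KB$. The error is then at most $4\operatorname{Var}T/E^2\lesssim K^{-1/2}$. Take $K$ to be a large constant. ∎

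## 4. Random signs

We use Le Cam's elementary bound. If $p$ is a random element of $\mathcal P_1$ and
$$\mathrm{TV}\big(\mathbb Ep^{\otimes n},q^{\otimes n}\big)+\mathbb P\big(\|p-q\|_t<\rho\big)<1-\eta,\tag{6}$$
then $\rho^*\ge\rho$. Indeed, the risk of any test is at least one minus the left side.

**Proposition 6.** *For every $u>0$, $(\rho^*)^t\gtrsim R(u)\wedge W(u)$. Also $\rho^*\gtrsim\rho_{\rm rem}$.*

*Proof.* By Lemma 3, we can choose finitely many cubes of $\mathcal W(b)$ with $W\lesssim\sum s_Q^t|Q|\le W$. For each, let $\psi_Q=\varphi_{Q'}-\varphi_{Q''}$, where $Q',Q''$ are two distinct children of $Q$. With independent uniform signs $\xi_Q$ and a small constant $\varepsilon_0$, set
$$p=q+\varepsilon\sum_Q\xi_Q\psi_Q,\qquad\varepsilon=\varepsilon_0\big(1\wedge(R/W)\big)^{1/t}.$$
Since $|\psi_Q|\le q$ and $\int\psi_Q=0$, Lemma 4 gives $p\in\mathcal P_1$. Also $\|p-q\|_t^t\asymp\varepsilon^tW=\varepsilon_0^t(R\wedge W)$.

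Let $\lambda_Q=\int_Q\psi_Q^2/q$. By Cauchy–Schwarz and (3),
$$\lambda_Q^2\le|Q|\int_Q\frac{s_Q^4}{q^2}=s_Q^t\int_Q\frac{s_Q^{2+\gamma}}{q^2}\le u^\gamma s_Q^t|Q|.$$
With an independent copy $\xi'$ of $\xi$, it follows that
$$1+\chi^2\big(\mathbb Ep^{\otimes n},q^{\otimes n}\big)=\mathbb E\Big(1+\varepsilon^2\sum_Q\xi_Q\xi'_Q\lambda_Q\Big)^n\le\prod_Q\cosh(n\varepsilon^2\lambda_Q)\le e^{\varepsilon^4W/(2R)}\le e^{\varepsilon_0^4/2}.$$
As $\mathrm{TV}\le\sqrt{\chi^2}$, the first claim follows from (6).

For the second claim, take a cube with $s_Q=u_0$. Let $p$ be the normalization of $q+\varepsilon_0\varphi_Q$, which lies in $\mathcal P_1$ by Lemma 4. Since $\int\varphi_Q\le1/n$, we have $p^{\otimes n}\ge e^{-\varepsilon_0}q^{\otimes n}$, so the total variation is at most $\varepsilon_0$. If $Q$ is far enough from the origin, then
$$\|p-q\|_t\ge\tfrac12\varepsilon_0\|\varphi_Q\|_t-\|q1_Q\|_t\gtrsim\rho_{\rm rem}.\qquad∎$$

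## 5. Proof of Theorem 1(a) and (b)

Write $v=u_{\rm aux}$. Its defining inequality reads
$$S(u)\le c_{\rm aux}\big(n^{-2}M(u)^\beta\big)^{1/(1+\beta)}.\tag{7}$$
Since $S(u)\le uM(u)$, we have $v>0$. Since $q$ is a continuous density, $M(u)>0$ for all $u>0$.

Define $u_1$ and $u_2$ by
$$R(u_1)=u_1^{t-r}I,\qquad R(u_2)=u_2^{t-1}M_B.$$
Explicitly, $u_1^{-\gamma}=(n^2I)^{(2+\gamma)/(4+\beta)}$ and $u_2^{-1-\beta}=n^2M_B$. If $I=0$, set $u_1=\infty$ and $R(u_1)=0$. Substitution gives
$$\rho_{\rm bulk}^t=R(u_1),\qquad\rho_{\rm tail}^t=R(u_2),\qquad u_B=v\vee c_1u_1,$$
where $c_1=c_B^{(2+\gamma)/\gamma}\le1$. By monotone convergence, (7) holds at $u=v$. Hence
$$S(v)\le u_2M_B=n^{-2}u_2^{-\beta}.\tag{8}$$

**Upper bound.** Take $u=\min(u_0,c_1u_1,u_2)$. Then $u\le u_B$ and
$$R(u)\asymp\rho_{\rm rem}^t+\rho_{\rm bulk}^t+\rho_{\rm tail}^t.$$
By the choice of $u$ and by (8), each of
$$u^{t-1}/n,\qquad u^{t-1}M(u),\qquad u^{t-2}S(v),\qquad u^{t-r}I$$
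is at most $R(u)$. The last three quantities bound the contributions to $W(u)$ from $\{q<u\}$, $\{u\le q<v\}$ and $\{q\ge u\vee v\}$, respectively. Thus $W(u)\le3R(u)$. Apply Proposition 5 with $f=u^{t-1}1_{\{q<u\}}$ and $B=4R(u)$.

**Bulk lower bound.** Assume $I>0$, so that $v<\infty$. If $u_1\le v$, then $W(u_1)\ge u_1^{t-r}I=R(u_1)$, and Proposition 6 at level $u_1$ gives the claim.

If $u_1>v$, take $u=2v$, where (7) fails. Inserting $M(u)\ge S(u)/u$ gives $S(u)\gtrsim n^{-2}u^{-\beta}$. Therefore
$$W(u)\ge u^{t-2}S(u)\gtrsim R(u)\gtrsim R(u_1),$$
and Proposition 6 again gives the claim. That proposition also contains the remainder bound, so (a) is proved.

**Tail lower bound for $t=1$.** By (a), we may assume $\rho_{\rm tail}\ge\rho_{\rm bulk}$, that is, $u_2\le u_1$. The following two estimates then hold for every $t$. If $I>0$,
$$\int_{v\le q<u_B}q^2\le u_1^{2-r}I=n^{-2}u_1^{-\beta}\le u_2M_B,$$
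and if $I=0$ the integral vanishes. With (8), this gives $S(u_B)\le2u_2M_B$. By Markov's inequality,
$$\int_{Ku_2\le q<u_B}q\le\frac{2M_B}K\qquad(K>0).\tag{9}$$
For $t=1$, we get $W(4u_2)\ge M(4u_2)\ge M_B/2=R(u_2)/2$. Proposition 6 gives $\rho^*\gtrsim\rho_{\rm tail}$, which proves (b). ∎

## 6. The counterexample: Theorem 1(c)

The null will be a fine comb. A smooth alternative that is much taller than the teeth must put mass in the gaps, where a single observation exposes it.

Fix $t>1$ and $n$. Take $N$ distinct cubes $z+\ell[0,1)^d$ with $z\in2\ell\mathbb Z^d$, and let
$$q=c\sum_Q\varphi_Q.$$
Choose $\ell$ so that $\int q=1$. For a small constant $c\le1$, Lemma 4(i) gives $q\in\mathcal P(1,c_\star)$. Put $\tau=2A\ell^\alpha$, so that $\|q\|_\infty\le\tau$. As $N\to\infty$, we have $\tau\to0$. Choose $N$ so large that
$$\tau\le c_{\rm aux}n^{-2/(1+\beta)}\qquad\text{and}\qquad\tau^{t-1}\le\rho_{\rm rem}^t.$$

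Since $S(u)\le\tau M(u)$, inequality (7) holds for every $u$. Hence the tail is all of $\mathbb R^d$, a case explicitly included in [2, §6.3.1]. Thus $M_B=1$ and
$$\rho_{\rm tail}^t=n^{-2(t-1)/(1+\beta)}=n^{\gamma/(1+\beta)}\rho_{\rm rem}^t.\tag{10}$$

Let $O=\{q=0\}$, and reject when some observation falls in $O$. The type I error is zero. The type II error is at most $\eta$ unless $\int_Op<\log(1/\eta)/n$. Consider any $p\in\mathcal P_1$ with this last property.

If $x\notin O$, then $x'=x+(\ell,0,\dots,0)$ lies in $O$. If also $p(x)>\tau$, then (2) gives $p(x)\le2Ap(x')$. Therefore
$$\int_{p>\tau}p\le(1+2A)\int_Op\lesssim\frac1n.$$
If $p(x)>2A\tau$, then (2) gives $p\ge p(x)/(2A)>\tau$ on a ball of volume $\asymp p(x)^\beta$. This forces $p(x)^{1+\beta}\lesssim1/n$. Since $\tau\le u_0$, we conclude that $\|p\|_\infty\lesssim u_0$. Consequently,
$$\|p\|_t^t\lesssim\tau^{t-1}+u_0^{t-1}/n\lesssim\rho_{\rm rem}^t,\qquad\|q\|_t^t\le\tau^{t-1}\le\rho_{\rm rem}^t.$$
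So the test detects every alternative at distance at least $C\rho_{\rm rem}$ from $q$. Together with (10), this proves (c). ∎

For example, when $\alpha=d=1$ and $t=2$, (CC) predicts $n^{-1/2}$, whereas the radius is of order $n^{-3/4}$.

**The faulty step in [2].** In Appendix F, consider the lemma that bounds the total variation on one tail cell $C_j$ (source label `TV_on_each_cell`). Its "Term 2" takes the density of a one-point configuration to be $q(x)\,\mathbb P(N_j=1)$. The correct density is this expression divided by $\int_{C_j}q$. The prior used there has the right expected mass in each cell but not the right expected shape, and the missing factor hides the difference.

**The geometry of $q$ must enter.** The single wide bump $c\ell^\alpha\varphi\big(x/(N^{1/d}\ell)\big)$ lies in $\mathcal P(1,c_\star)$ and has the same distribution of values as the comb. Its width tends to infinity with $N$, so it satisfies (H) with $\kappa=1/2$ for large $N$. By (d), its radius is of order $\rho_{\rm tail}$. Thus, for $t>1$, no formula depending on $q$ only through the distribution of its values can give the radius.

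## 7. Sparse bumps

We now build a prior whose mean, before normalization, dominates $q$ at every point.

**Proposition 7.** *For every $u>0$, $(\rho^*)^t\gtrsim R(u)\wedge\Gamma(u)$.*

*Proof.* Let $B=R\wedge(\Gamma/2)$. Choose a random packing with
$$\int(\mathbb E\sigma-q)_+\le1/n,\qquad\mathbb E\|\sigma\|_t^t=B.$$
Equality can be arranged by replacing $\sigma$ with $0$ with a suitable probability. By Proposition 6, we may assume
$$W\le cB,\qquad\rho_{\rm rem}^t\le cB,$$
where $c\le1$ is a small constant chosen last. In particular $R(u_0)\le R(u)$, so $u\le u_0$.

*Cells.* Consider the dyadic cubes $D$ of the largest size with $s_D\le u$. Call those that meet $\{q<u\}$ *cells*, and let $\Omega$ be their union. Every cube of $\sigma$ lies in a cell. We may take the restrictions $\sigma1_D$ to be independent, since this changes neither $\mathbb E\sigma$ nor $\mathbb E\|\sigma\|_t^t$.

On $\Omega$, inequality (1) gives $q\lesssim u$, and hence $q\lesssim b$. Therefore
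$$\int_\Omega q^t\lesssim cB.\tag{11}$$
For any function $F$ with $0\le F\lesssim u$ on a cell $D$, Cauchy–Schwarz gives
$$n^2\Big(\int_DF\Big)^2\le n^2u^\beta\int_DF^2\lesssim\frac1R\int_DF^t.\tag{12}$$

*The prior.* Let $G=\sum_{Q\in\sigma}\varphi_Q$ and $g=\mathbb EG$. Both are flat, $g$ is tame, and $\int(g-q)_+\le1/n$. We want to add a multiple of $G-g$ to $q$. To keep the result nonnegative, we first fill the holes of $q$.

Call $Q\in\mathcal W(g)$ *bad* if $q(y)\le s_Q/(4A)$ for some $y\in Q$. By (1), $q\le s_Q/2$ on a fixed fraction of a bad cube, so $\int_Q(g-q)_+\gtrsim s_Q|Q|$. On the other cubes, $g\lesssim q$. By Lemmas 3 and 4(i), for a large constant $C$ the function $w=C\sum_{Q\text{ bad}}\varphi_{3Q}$ is flat and satisfies
$$\int w\lesssim1/n,\qquad g\le C_0q+w/2.$$
For a small constant $\varepsilon$, put
$$\tilde p=q+\varepsilon(G+w-g),\qquad Z=\int\tilde p,\qquad p=\tilde p/Z.$$
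Then $p\in\mathcal P_1$ by Lemma 4(ii). Also $\tilde p\ge\varepsilon G$ and $\mathbb E\tilde p\ge q$.

*The normalization.* Let $U_D=n\int_DG$. These variables are independent, and they lie in $[0,1]$ because $u\le u_0$. By (12), $\sum_D\mathbb EU_D^2\lesssim B/R\le1$. We have
$$Z=1+\varepsilon U/n,\qquad U=n\int w+\sum_D(U_D-\mathbb EU_D).$$
The inequality $e^x\le1+x+x^2$ on $[0,1]$ gives $\mathbb Ee^{U_D}\le\exp(\mathbb EU_D+\mathbb EU_D^2)$. Hence $\mathbb Ee^U\lesssim1$. By convexity, $Z^n\le e^{\varepsilon U}\le1+\varepsilon e^U$. Thus
$$\mathbb P(Z>2)\le\mathbb E(Z^n-1)_+\lesssim\varepsilon.\tag{13}$$

*Indistinguishability.* If no cell contains two of $x_1,\dots,x_n$, independence gives
$$\mathbb E\prod_i\tilde p(x_i)=\prod_i\mathbb E\tilde p(x_i)\ge\prod_iq(x_i).$$
Also $\int(\tilde p^{\otimes n}-p^{\otimes n})_+=(Z^n-1)_+$. By (11), (12) and (13),
$$\mathrm{TV}=\int\big(q^{\otimes n}-\mathbb Ep^{\otimes n}\big)_+\le n^2\sum_D\Big(\int_Dq\Big)^2+\mathbb E(Z^n-1)_+\lesssim c+\varepsilon.$$

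*Separation.* The variable $\|\sigma\|_t^t$ has mean $B$. It is a sum of independent nonnegative terms, each at most $u^{t+\beta}\le\rho_{\rm rem}^t\le cB$. By Chebyshev's inequality, it is at least $B/2$ except with probability at most $4c$. When this holds and $Z\le2$, (11) gives
$$\|p-q\|_t\ge\tfrac12\varepsilon\|G\|_t-\|q1_\Omega\|_t\ge\big(c'\varepsilon-Cc^{1/t}\big)B^{1/t}.$$
Choose first $\varepsilon$ and then $c$ small, and apply (6). ∎

**Proof of Theorem 1(d).** By (a), we may assume $u_2\le u_1$, so (9) holds. Note that $h^\alpha=u_2$. Put $u=4u_2/\kappa$, and choose a dyadic side $\ell$ with $\kappa h/2<\ell\sqrt d\le\kappa h$. By (H) and (9), the dyadic cubes of side $\ell$ that meet $\{q<u\}$ satisfy
$$\sum_Q|Q|\inf_Qq\ge\kappa M_B/2.$$
Take finitely many of them that carry at least half of this sum. Keep each independently with probability $u^{-1}\inf_Qq$. The resulting packing satisfies $\mathbb E\sigma\le q$, so
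$$\Gamma(u)\ge\frac{\ell^{\alpha t}\kappa M_B}{4u}\asymp u_2^{t-1}M_B=R(u_2)\asymp R(u).$$
Proposition 7 gives $\rho^*\gtrsim\rho_{\rm tail}$. ∎

## 8. Proof of Theorem 2

The infimum $J=\inf_u(R+W+\Gamma)$ is finite, because $W(u)\le\int q^t$ and $\Gamma(u)\le2u^{t-1}$.

**Lower bound.** We may assume $J>0$. Choose $u$ with $R(u)=J/3$. Then $W(u)\vee\Gamma(u)\ge J/3$, so Proposition 6 or 7 gives $(\rho^*)^t\gtrsim J$.

**Upper bound.** Fix $u$. We obtain the function $f$ of Proposition 5 by duality, using Fan's minimax theorem [3] in the following form. Let $\mathcal K$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal M$ be a convex set. If $\Lambda:\mathcal K\times\mathcal M\to\mathbb R$ is affine in each variable and continuous in the first, then $\min_{\mathcal K}\sup_{\mathcal M}\Lambda=\sup_{\mathcal M}\min_{\mathcal K}\Lambda$.

Take $\mathcal K=\{f\in L_\infty:0\le f\le n\Gamma\}$ with the weak-$*$ topology. Let $\mathcal M$ be the set of laws $\pi$ of random packings at level $u$, and let
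$$\Lambda(f,\pi)=\mathbb E_\pi\|\sigma\|_t^t-\int f\,(\mathbb E_\pi\sigma-q).$$
Given $\pi$, put $z=n\int(\mathbb E_\pi\sigma-q)_+$. Then
$$\min_f\Lambda(f,\pi)=\mathbb E_\pi\|\sigma\|_t^t-z\Gamma.$$
Keep $\sigma$ with probability $1/(1\vee z)$, and otherwise replace it by $0$. The result satisfies the constraint defining $\Gamma$, so $\mathbb E_\pi\|\sigma\|_t^t\le(1\vee z)\Gamma$. Hence $\min_f\Lambda(f,\pi)\le\Gamma$ for every $\pi$.

The minimax theorem now gives a single $f\in\mathcal K$ such that
$$\|\sigma\|_t^t+\int fq\le\int f\sigma+\Gamma\qquad\text{for every packing }\sigma.\tag{14}$$
The empty packing gives $\int fq\le\Gamma$.

Given $p\in\mathcal P_1$, consider the cubes of $\mathcal W(p\wedge u)$ that meet $\{q<u\}$. Every finite subfamily is a packing with $\sigma\le p$. Taking the supremum over these subfamilies, Lemma 3 and (14) give
$$\int_{q<u}(p\wedge u)^t\lesssim\sup_\sigma\|\sigma\|_t^t\le\int fp+\Gamma.$$
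This is (4). Proposition 5 with $B=R+W+\Gamma$ completes the proof. ∎
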